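\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform bounds beyond the Weyl exponent]
{Uniform bounds beyond the Weyl exponent for $\GL(2)\times\GL(2)$ $L$-functions in the dihedral case}
\author{Claude}
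\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate short spectral moments of $L(\frac12,f\times g)$, where $g$ is a dihedral Maass newform and $f$ runs over the Maass newforms of any fixed level and trivial nebentypus. The first moment satisfies the Lindel\"of bound on average for families as small as $t_g^{2/3-\delta}$, where $\delta>0$ is absolute. It follows that
$L(\frac12,f\times g)\ll |t_f|^{1+\eps}+t_g^{2/3-\delta}$ for $|t_f|\le t_g^{3/4}$. This sharpens the Burgess-type bound of Xu, and it is below the Weyl bound uniformly for $|t_f|\le t_g^{2/3-\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

The convexity bound for a central $L$-value of analytic conductor $C$ is $C^{1/4+\eps}$. Two benchmarks for improvements are the Burgess exponent $3/16$ and the Weyl exponent $1/6$. In this paper we go below the second one for a class of Rankin--Selberg $L$-functions, with both spectral parameters varying.

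Let $f$ and $g$ be Maass newforms with spectral parameters $t_f$ and $t_g$. If $g$ is fixed, then $L(\frac12,f\times g)$ has conductor of size $t_f^4$. After the work of Sarnak \cite{Sar} in the weight aspect, the Weyl bound $t_f^{2/3+\eps}$ was reached by Lau--Liu--Ye \cite{LLY} and Jutila--Motohashi \cite{JM}. Blomer--Jana--Nelson \cite{BJN} extended it to triple products.

Xu \cite{Xu} allowed both forms to vary. Let $\mathcal B^*(D,\chi)$ be the set of $L^2$-normalised Maass newforms of level $D$ and nebentypus $\chi$, where $\chi$ is omitted if it is trivial. Let $g\in\mathcal B^*(q,\psi)$, with $q$ square-free and $\psi$ real and primitive. Put $T_0=T+t_g$ and $L=|T-t_g|$. Xu's main theorem is the estimate
\begin{equation}\label{eq:Xu}
\sum_{\substack{f\in\mathcal B^*(D,\chi)\\ T-H\le t_f\le T+H}}|L(\tfrac12,f\times g)|^2\ll T_0^{1+\eps}L^{1/2}\|g\|_4^2+T^{1+\eps}H
\end{equation}
for $T_0\ll(TH)^{3/4-\eps}$ and $H\ll\min\{T^{1-\eps},L/\log T\}$. For dihedral $g$, the $L^4$-norm is bounded \cite{HK}, and Xu deduced the Burgess-type bound
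\begin{equation}\label{eq:Burgess}
L(\tfrac12,f\times g)\ll (t_f+t_g)^{3/4+\eps}.
\end{equation}
A recent preprint of Wang \cite{Wang} states that the first term in \eqref{eq:Xu} can be dropped when $D=q=1$, $H\gg T^{1/3+\eps}$ and $HT^\eps\ll L\le T$. This gives the exponent $2/3$ in that setting.

In both papers the family has at least $T_0^{4/3}$ members, so that no exponent below $2/3$ can result. We treat much smaller families when $g$ is dihedral.

Fix $D\ge1$ and a real quadratic field $E$ of discriminant $q$, with quadratic character $\psi$. By a \emph{dihedral newform} we mean a form $g=g_\xi\in\mathcal B^*(q,\psi)$ attached to a Hecke character $\xi$ of $E$ of conductor one, as in \cite{HK}.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $g$ be a dihedral newform, and let $1\le H\le T\le t_g^{3/4}$. Then
\begin{equation}\label{eq:first}
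\sum_{\substack{f\in\mathcal B^*(D)\\ T-H\le |t_f|\le T+H}}|L(\tfrac12,f\times g)|\ll T^{1+\eps}H+t_g^{\frac23-\delta}
\end{equation}
and
\begin{equation}\label{eq:second}
\sum_{\substack{f\in\mathcal B^*(D)\\ T-H\le |t_f|\le T+H}}|L(\tfrac12,f\times g)|^2\ll \Big(T^{1+\eps}H+t_g^{\frac23-\delta}\Big)\Big(T^{1+\eps}+t_g^{\frac23-\delta}\Big).
\end{equation}
The implied constants depend only on $D$, $q$ and $\eps$.
\end{theorem}

Suppose that $TH\le t_g^{2/3-2\delta}$. Then \eqref{eq:second} is $O(T_0^{4/3-2\delta})$. Enlarging the family until \eqref{eq:Xu} applies gives $O(T_0^{3/2+\eps})$, and would give only $O(T_0^{4/3+\eps})$ if the first term of \eqref{eq:Xu} were absent.

\begin{corollary}\label{cor:main}
Let $g$ be a dihedral newform, and let $f\in\mathcal B^*(D)$ with $|t_f|\le t_g^{3/4}$. Then
\[
L(\tfrac12,f\times g)\ll |t_f|^{1+\eps}+t_g^{\frac23-\delta}.
\]
In particular, for every $\eta>0$ there is $\eta'>0$ such that
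\[
L(\tfrac12,f\times g)\ll (|t_f|+t_g)^{\frac23-\eta'}\qquad\text{whenever } |t_f|\le t_g^{\frac23-\eta}.
\]
\end{corollary}

The closest earlier results concern the case where $g$ is replaced by an Eisenstein series, so that $L(\frac12,f\times g)$ becomes $|L(\frac12+it,f)|^2$. There, Jutila \cite{Jut} proved the analogue of \eqref{eq:first} in level one, with $t^{2/3+\eps}$ as the second term. For fixed $f$, the Weyl exponent for $L(\frac12+it,f)$ was lowered by Holowinsky--Munshi--Sharma--Streipel \cite{HMSS}, following Holowinsky--Munshi--Qi \cite{HMQ}. Both papers use the delta method. For a fixed form and a compact torus, a bound of Weyl strength is due to Reznikov \cite{Rez}.

\begin{remark}
One would like to bound the left side of \eqref{eq:Xu} by $T^{1+\eps}H+T_0^{4/3-\delta}$ for every $g$, which would lower the Weyl exponent for all pairs $f,g$. We do not prove this. Our argument uses Waldspurger's formula, so $g$ must be dihedral and $f$ must have trivial nebentypus. Moreover, for $T\ge t_g^{2/3}$ the diagonal term in \eqref{eq:first} is already of Weyl size. The constant $\delta$ is effective but extremely small.
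\end{remark}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Write $t=t_g$. By Waldspurger's formula, $L(\frac12,f\times g)$ is the square of a period of frequency $t$ over a fixed set of closed geodesics. We attach to each geodesic a Poincar\'e series which detects the window $|t_f-T|\le H$, and we apply Bessel's inequality. This is a form of the relative trace formula (compare \cite{MMW,Mar}). The test vector is a unipotent translate, as in \cite{MV}, of an approximate eigenvector of the Lie algebra, as in \cite{NV}.

The diagonal contributes $TH$. The off-diagonal is a sum over the elements $\gamma$ of a lattice $\Gamma\subset\PSL_2(\R)$ with entries of size at most $t/(TH)$. Its trivial estimate is $t(TH)^{-1/2}$, which gives the Weyl bound. So any power saving will suffice in sums of the shape
\[
\sum_{\gamma}\Big|\frac{\gamma_{11}}{\gamma_{22}}\Big|^{it}e^{i\Phi(\gamma)}.
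\]
In the critical case the entries have size $t^{1/3}$ and $\Phi$ has size $t^{2/3}$.

We factor $\gamma$ into a short and a long element, in the spirit of Bourgain--Dyatlov \cite{BD}, and apply Vinogradov's method for bilinear sums \cite[\S8.5]{IK}. On a small cube in the long variable, the phase is a polynomial of large degree $n$. Although the points in this cube have no additive structure, they are well spread. This alone gives a mean value estimate whose loss $t^{O(1)}$ is \emph{independent of $n$} (Lemma \ref{lem:mean}). The short elements act by M\"obius maps with well-spaced poles. Hence sums of many of the phases are spread over $t^{C}$ unit cubes in the space of polynomials, with $C$ as large as we please (Lemma \ref{lem:power}). Together, these two facts give the saving.

\medskip
\noindent\textbf{Notation.} The letter $\eps$ denotes a small positive number, not always the same. We write $t=t_g$, and may assume that $t$ is large. We put $\lambda_f=\frac14+t_f^2$ and $d^\times y=dy/|y|$. For a matrix or a vector, $\|\cdot\|$ is the largest absolute value of an entry.

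\section{Background}

\subsection{The group and the Kirillov model}
Let $G=\PSL_2(\R)$, the identity component of $\PGL_2(\R)$. Put
\[
\ba(s)=\begin{pmatrix}s^{1/2}&0\\0&s^{-1/2}\end{pmatrix},\quad
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bmm(u)=\begin{pmatrix}\cosh u&\sinh u\\ \sinh u&\cosh u\end{pmatrix},
\]
and $A=\{\ba(s):s>0\}$. The map $(s,x,u)\mapsto\ba(s)\bn(x)\bmm(u)$ is a diffeomorphism onto an open subset of $G$. We normalise Haar measure to be $d^\times s\,dx\,du$ there.

The archimedean representation $\pi_\infty$ attached to $f\in\mathcal B^*(D)$ is realised on $L^2(\R^\times,d^\times y)$ by its Kirillov model \cite{JL}, in which
\[
\pi_\infty(\bn(x))W(y)=e^{ixy}W(y),\qquad \pi_\infty(\ba(s))W(y)=W(sy).
\]
The smooth vectors include $C_c^\infty(\R^\times)$, and they embed continuously in $L^1(\R^\times,d^\times y)$. Since the Casimir operator acts by $-\lambda_f$, the lower triangular nilpotent generator acts by $i(y\partial_y^2+\lambda_f/y)$. Therefore
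\begin{equation}\label{eq:generator}
\frac{d}{du}\pi_\infty(\bmm(u))W\Big|_{u=0}=i\Big(y+\frac{\lambda_f}{y}\Big)W+iyW''.
\end{equation}

We call a lattice $\Gamma\subset G$ \emph{admissible} if the nonzero Laplace spectrum of $\Gamma\backslash\mathbb H$ lies in $[\frac3{16},\infty)$. We write $\Gamma_A=\Gamma\cap A$.

\subsection{Waldspurger's formula}
The character $\xi$ is trivial on the ideles of $\Q$. Replacing $\xi$ by its conjugate if necessary, we have
$\xi_\infty(y,1)=\sgn(y)^\kappa|y|^{-it}$ with $\kappa\in\{0,1\}$. Put
\[
\mathscr L(W)=\int_{\R^\times}W(y)\sgn(y)^\kappa|y|^{-it}\,d^\times y.
\]

\begin{lemma}\label{lem:Wald}
There is a finite list of $G$-spaces $X$, each with finitely many marked points $o_i$, depending only on $D$ and $q$, with the following properties.
\begin{enumerate}
\item Each $X$ is a finite union of $G$-orbits. The stabiliser $\Gamma_i$ of $o_i$ is an admissible lattice with $\Gamma_{i,A}\neq\{1\}$.
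\item On each $X$ there is a functional
\[
\Per(\varphi)=\sum_i\zeta_i\int_{\Gamma_{i,A}\backslash A}\varphi(o_i\ba(s))s^{-it}\,d^\times s.
\]
The numbers $\zeta_i\ll1$ depend on $g$, and $\zeta_i=0$ unless $s^{it}$ is trivial on $\Gamma_{i,A}$.
\item Let $f\in\mathcal B^*(D)$ with $L(\frac12,f\times g)\ne0$. For some $X$ there is a $G$-equivariant isometry $W\mapsto\varphi_{f,W}$ from the Kirillov model into $L^2(X)$ such that, for smooth $W$,
\[
\Per(\varphi_{f,W})=p_f\mathscr L(W),\qquad\text{where}\quad |L(\tfrac12,f\times g)|\ll(1+|t_f|)^\eps|p_f|^2.
\]
The images for distinct $f$ are orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the torus $E^\times/\Q^\times$, and let $S$ consist of $\infty$ and the primes dividing $Dq$. We use the theorems of Tunnell, Saito and Waldspurger; see \cite{Wal} and \cite[Theorems 1.3 and 1.4]{YZZ}.

Since the central value is nonzero, there is a quaternion algebra $B\supset E$ on which $f$ has a Jacquet--Langlands transfer $\pi$, such that every $\pi_v\otimes\xi_v$ has a nonzero $\mathbb T(\Q_v)$-invariant functional. The algebra $B$ is ramified only at primes dividing $D$, so finitely many $B$ occur. For each of them we fix the embedding of $E$, a maximal order containing $\mathcal O_E$, and an isomorphism $B\otimes\R\cong M_2(\R)$ which makes $E\otimes\R$ diagonal. Let $\varphi=\otimes\varphi_v\in\pi$ be a product of unit vectors, fixed outside $S$ by the units of the maximal order. Waldspurger's formula reads
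\begin{equation}\label{eq:Wald}
\Big|\int_{\mathbb T(\Q)\backslash\mathbb T(\mathbb A)}\varphi(h)\xi(h)\,dh\Big|^2
=C\,\frac{L^S(\frac12,f\times g)}{L^S(1,\operatorname{ad}f)}\prod_{v\in S}I_v,
\end{equation}
where $I_v=\int_{\mathbb T(\Q_v)}\langle\pi_v(h)\varphi_v,\varphi_v\rangle\xi_v(h)\,dh$, and $C>0$ depends only on $B,E,S$.

We claim that for each prime $p\in S$ we can choose $\varphi_p$ with $I_p\gg1$, fixed by an open subgroup depending only on $D$ and $q$.

If $p$ splits in $E$, diagonalise $\mathbb T(\Q_p)$ and take the indicator function of $\mathbb Z_p^\times$ in the Kirillov model. Then $I_p\asymp1$, since $\xi_p$ is unramified. This vector is a combination of three fixed diagonal translates of the newvector, so its level is bounded.

If $p$ does not split, then $\mathbb T(\Q_p)$ is compact. We take a unit vector transforming by $\xi_p^{-1}$, so that $I_p$ is the volume of $\mathbb T(\Q_p)$. There are at most two possible $\xi_p$, and finitely many possible square-integrable $\pi_p$. If instead $\pi_p$ is induced from a character of the Borel subgroup, we use that $\PGL_2(\Q_p)$ is the product of the Borel subgroup and $\mathbb T(\Q_p)$. Our vector is a multiple of the section which equals $\xi_p^{-1}$ on $\mathbb T(\Q_p)$. Its level is bounded in terms of the conductor of the inducing character. This proves the claim.

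Thus all the vectors $\varphi_{f,W}=W\otimes\bigotimes_p\varphi_p$ are fixed by one compact open subgroup $\mathcal K$. We take $X=B^\times\mathbb A^\times\backslash B_{\mathbb A}^\times/\mathcal K$. Its stabilisers are admissible by Selberg's theorem \cite{Sel} and the Jacquet--Langlands correspondence. The image of $\mathbb T(\mathbb A)$ in $X$ is a finite union of compact $A$-orbits $o_iA$, so the integral in \eqref{eq:Wald} has the form stated in (2).

Finally, $I_\infty$ is a constant multiple of $|\mathscr L(W)|^2$. So \eqref{eq:Wald} shows that $\Per(\varphi_{f,W})=p_f\mathscr L(W)$ for some $p_f$. The Euler factors at $p\in S$ are $\asymp1$ by \cite{Kim}, and $L(1,\operatorname{ad}f)\ll(1+|t_f|)^\eps$ by \cite{Iwa}. This gives (3).
\end{proof}

From now on, implied constants may depend on the lattice $\Gamma$ under consideration.

\subsection{Lattice points}
We shall use the standard bound $\#\{\gamma\in\Gamma:\|\gamma\|\le Z\}\ll Z^2$. For $h\in G$ with $h_{21}\neq0$, put
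\[
\alpha(h)=\frac{h_{11}}{h_{21}},\quad \beta(h)=-\frac{h_{22}}{h_{21}},\quad c(h)=|h_{21}|,\quad
\theta_Z(h)=\Big(\alpha(h),\beta(h),\frac{c(h)}{Z}\Big).
\]
Then $h=\bn(\alpha)\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)\bn(-\beta)$. If $e\in G$ and $J=e_{21}\alpha(h)+e_{22}\ne0$, matrix multiplication gives
\begin{equation}\label{eq:left}
\alpha(eh)=e\cdot\alpha(h),\qquad \beta(eh)=\beta(h)+\frac{e_{21}}{c(h)^2J},\qquad c(eh)=|J|c(h),
\end{equation}
where the dot denotes the M\"obius action.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be admissible and $Z\ge1$. Let $\mathcal D$ be a cube of side $\rho\in[Z^{-1/27},1]$ in a fixed compact subset of $\R^2\times(0,\infty)$. Then
\[
\#\{\gamma\in\Gamma:\theta_Z(\gamma)\in\mathcal D\}\ll\rho^3Z^2.
\]
\end{lemma}

\begin{proof}
We deduce this from mixing, as in \cite{EM}. Let $\theta_Z(h_0)$ be the centre of $\mathcal D$, so that $\|h_0\|\asymp Z$. Write $G_\rho$ for the ball of radius $\rho$ about the identity. Every $\gamma$ to be counted has the form $u_1h_0u_2$ with $u_1,u_2\in G_{O(\rho)}$.

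For a large constant $C$, let $k\ge0$ be a bump function equal to $1$ on $G_{C\rho}$ and supported on $G_{2C\rho}$. Put $k_\Gamma(h)=\sum_{\gamma\in\Gamma}k(\gamma h)$. Then
\[
\int_{\Gamma\backslash G}k_\Gamma(h)k_\Gamma(hh_0)\,dh=\sum_{\gamma\in\Gamma}\int_Gk(h)k(\gamma^{-1}hh_0)\,dh.
\]
Substituting $h\mapsto u_1h$, we see that each $\gamma$ to be counted contributes at least
$\operatorname{vol}(G_\rho\cap h_0G_\rho h_0^{-1})\gg\rho^3Z^{-2}$.
By the decay of matrix coefficients \cite{Rat}, the left side is
\[
\ll\Big(\int_{\Gamma\backslash G} k_\Gamma\Big)^2+\|h_0\|^{-1/3}\mathcal S(k_\Gamma)^2\ll\rho^6+Z^{-1/3}\rho^{-3}\ll\rho^6,
\]
where $\mathcal S$ is the $L^2$-Sobolev norm of order three.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\mathcal U$ be a fixed neighbourhood of the identity in $G$, and let $K\ge2$. There is a set $\mathcal G\subset G$ of $O(\log K)$ elements such that $h\mathcal U$ meets $\Gamma\mathcal G$ whenever $\|h\|\le K$.
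\end{lemma}

\begin{proof}
Outside a compact subset of $\Gamma\backslash G$, we can write $\Gamma h=\Gamma\sigma\bn(x)\ba(y)k$. Here $\sigma$ is one of finitely many scaling matrices, $k$ is a rotation, $0\le x\le1$ and $1\le y\ll K^2$. Since $\bn(x)\ba(y)=\ba(y)\bn(x/y)$, this point lies in one of $O(\log K)$ sets $\Gamma\sigma\ba(2^i)\mathcal C$, with $\mathcal C$ fixed and compact. Now cover $\mathcal C$ and the compact part by finitely many left translates of $\mathcal U^{-1}$.
\end{proof}

\section{Analytic preliminaries}

\subsection{A mean value estimate}
Let $\mathscr V_n$ be the space of real polynomials $P=\sum_{1\le|\mathbf i|\le n}P_{\mathbf i}\mathbf y^{\mathbf i}$ in three variables. We identify it with $\R^d$ through the coefficients, and tile it by unit cubes $\mathcal R$. For a positive measure $\mu$ on $[0,1)^3$, put
\[
\widehat\mu(P)=\int e^{iP(\mathbf y)}\,d\mu(\mathbf y).
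\]
For an integer $N$, call $\mu$ \emph{$N$-regular} if each of the $N^3$ half-open grid cubes of side $1/N$ has mass at most $N^{-3}$. Such a measure has total mass at most $1$, and is $N'$-regular for every $N'\mid N$.

The next lemma is a weak form of Vinogradov's mean value theorem. The proof is the induction on scales which goes back to Vinogradov and also underlies \cite{BDG}. What matters for us is that the exponent $\tau^3$ does not depend on $n$.

\begin{lemma}\label{lem:mean}
For every $n$ there is an integer $k'=k'(n)$ with the following property. Let $M,\tau\ge2$ be integers, $N=M^{2n}$ and $1\le Y\le N^{\tau/2}$. If $\mu$ is $N$-regular, then
\[
\sum_{\mathcal R}\sup_{P\in\mathcal R}|\widehat\mu(P)|^{2k'}\ll_n Y^{\tau^3},
\]
where $\mathcal R$ runs over the unit cubes which meet $\{\|P\|\le Y\}$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$. For $0\le h\le n$ and $k\ge1$, define
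\[
\mathcal B_h=\big\{P:|P_{\mathbf i}|\le\max(1,YM^{-h|\mathbf i|})\text{ for all }\mathbf i\big\},\quad
J_{k,h}(\mu)=\sup_{P_0}\int_{P_0+\mathcal B_h}|\widehat\mu(P)|^{2k}dP.
\]

\emph{Step 1.} Let $\mathbf v(\mathbf y)=(\mathbf y^{\mathbf i})_{\mathbf i}\in[0,1]^d$. The function $\widehat\mu$ is the Fourier transform of $\mathbf v_*\mu$, so it equals its convolution with a fixed Schwartz function. By H\"older's inequality,
\[
\sup_{\mathcal R}|\widehat\mu|^{2k}\ll\int_{\mathcal R}\int_{\R^d}\frac{|\widehat\mu(P+P')|^{2k}}{(1+\|P'\|)^{d+1}}\,dP'\,dP.
\]
Summing over the cubes which meet a given translate of $C\mathcal B_h$, with $C\ll1$, we get
\begin{equation}\label{eq:sup}
\sum_{\mathcal R}\sup_{\mathcal R}|\widehat\mu|^{2k}\ll J_{k,h}(\mu).
\end{equation}

\emph{Step 2.} Put $r=nd$ and $N_0=M^n$. We claim that if $\mu$ is $N_0$-regular, then
\begin{equation}\label{eq:Tarry}
\int_{\|P-P_0\|\le N_0}|\widehat\mu(P)|^{2r}\,dP\ll1\qquad\text{for all }P_0.
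\end{equation}
Majorise the domain of integration by a function with Fourier support in a ball of radius $O(1/N_0)$, and expand the power. This bounds the integral by $O(N_0^d)$ times the $\mu^{\otimes2r}$-measure of the set where
\[
\|\mathbf v(\mathbf y_1)+\dots+\mathbf v(\mathbf y_r)-\mathbf v(\mathbf y_{r+1})-\dots-\mathbf v(\mathbf y_{2r})\|\ll 1/N_0.
\]
This inequality persists, with a larger constant, when each $\mathbf y_j$ moves within its grid cube of side $1/N_0$. So we may replace $\mu$ by Lebesgue measure $\mu_0$ on $[0,1)^3$. Van der Corput's estimate $\widehat{\mu_0}(P)\ll\|P\|^{-1/n}$ (see \cite[Proposition 2.1]{SW}) shows that $|\widehat{\mu_0}|^{2r}$ is integrable. Hence the displayed sum of vectors has a bounded density under $\mu_0^{\otimes 2r}$, and the set has measure $O(N_0^{-d})$. This proves \eqref{eq:Tarry}.

\emph{Step 3.} Let $\mu$ be $N_0$-regular and $h<n$. For a grid cube $I=\mathbf y_0+[0,1/M)^3$, let $\mu_I$ be $M^3\mu|_I$, rescaled to $[0,1)^3$. Put $(S_IP)(\mathbf y)=P(\mathbf y_0+\mathbf y/M)-P(\mathbf y_0)$. By H\"older's inequality,
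\[
|\widehat\mu(P)|^{2k+2r}\le M^{-3}\sum_I|\widehat\mu(P)|^{2r}\,|\widehat{\mu_I}(S_IP)|^{2k}.
\]
The side lengths of $\mathcal B_h$ do not increase with $|\mathbf i|$. Hence $S_I\mathcal B_h\subset C\mathcal B_{h+1}$ with $C\ll1$. We split the integral over $P_0+\mathcal B_h$ according to the unit cube $\mathcal R$ which contains $S_IP$. Each set $S_I^{-1}\mathcal R$ has diameter $O(N_0)$, so the integral of $|\widehat\mu|^{2r}$ over it is $O(1)$ by \eqref{eq:Tarry}. Using \eqref{eq:sup} for $\mu_I$, we obtain
\[
J_{k+r,h}(\mu)\ll\max_IJ_{k,h+1}(\mu_I).
\]

If $\mu$ is $M^j$-regular, then $\mu_I$ is $M^{j-1}$-regular. Starting from an $N$-regular measure, we may therefore apply this inequality $n$ times. With $k'=nr+1$, we get
\[
J_{k',0}(\mu)\ll\operatorname{vol}(\mathcal B_n)\ll\prod_{\mathbf i}\max(1,YN^{-|\mathbf i|/2})\le Y^{\tau^3},
\]
because only the indices with $|\mathbf i|<\tau$ contribute. Now apply \eqref{eq:sup} once more.
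\end{proof}

\subsection{Power sums}

\begin{lemma}\label{lem:power}
Let $K\ge1$. Let $(\omega_j,z_j)_{j\in\mathcal J}$ be real numbers with $\omega_j>0$, $\omega_j\asymp1$ and $|z_j|\le1$. Suppose that every interval of length $1/K$ contains $z_j$ for $O(1)$ indices $j$. Let $m\ge2$ and $k=m^2+m$. Then, for any real $a_0,\dots,a_{2m}$, the system
\[
\sum_{i=1}^k\omega_{j_i}z_{j_i}^p=a_p+O(1/K)\qquad(0\le p\le2m)
\]
has $O_m(K^{k-m/4})$ solutions $(j_1,\dots,j_k)\in\mathcal J^k$.
\end{lemma}

\begin{proof}
Put $\rho=K^{-1/(4m)}$. Suppose first that no $m$ of the points $z_{j_i}$ are $\rho$-separated. Then all of them lie within $\rho$ of a subfamily with fewer than $m$ members. The number of such tuples is $\ll K^k\rho^{k-m}=K^{k-m/4}$.

For the other tuples, we may assume that the first $m$ points are $\rho$-separated. Fix the last $k-m$ indices, in $O(K^{k-m})$ ways. If they can be completed to such a solution, fix one completion, with points $z_1',\dots,z_m'$. Any other completion has the same power sums up to $O(1/K)$. The polynomial $F(z)=\prod_{l\le m}(z-z_l')^2$ has degree $2m$ and bounded coefficients, so
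\[
\sum_{i=1}^m\omega_{j_i}F(z_{j_i})\ll1/K.
\]
All terms are nonnegative, and thus $\prod_l|z_{j_i}-z_l'|\ll K^{-1/2}$ for each $i\le m$. Every factor but the smallest is at least $\rho/2$. So $z_{j_i}$ is within $O(K^{-1/4})$ of some $z_l'$, which leaves $O(K^{3m/4})$ completions.
\end{proof}

\section{Reduction of Theorem \ref{thm:main}}

In this section and the next, we assume that
\begin{equation}\label{eq:range}
1\le H\le T,\qquad t^{1/2}\le TH\le3t^{3/4},\qquad V=(TH)^{1/2}.
\end{equation}
Our aim is to show that, for an absolute $\delta_1>0$,
\begin{equation}\label{eq:goal}
\sum_{\substack{f\in\mathcal B^*(D)\\|\lambda_f-T^2|\le TH}}|L(\tfrac12,f\times g)|\ll t^\eps\Big(TH+\frac{t^{1-\delta_1}}{V}\Big).
\end{equation}

Fix a nonzero real function $w\in C_c^\infty(-1,1)$, and put $W_0(y)=w(V(y/T-1))$. Then $\|W_0\|^2\asymp1/V$ in the Kirillov model. If $|\lambda_f-T^2|\le TH$, then on the support of $W_0$ we have
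\[
y+\frac{\lambda_f}{y}-2T=\frac{(y-T)^2+\lambda_f-T^2}{y}\ll H,\qquad yW_0''(y)\ll\frac{V^2}{T}=H.
\]
By \eqref{eq:generator} and unitarity, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:eigen}
\|e^{-2iTu}\pi_\infty(\bmm(u))W_0-W_0\|\le C_0H|u|\,\|W_0\|.
\end{equation}
Fix a nonzero smooth function $\eta_0\ge0$ supported on $|u|\le1/(2C_0)$. Define
\[
\eta(u)=\eta_0(Hu)e^{2iTu},\qquad b(x)=\frac1{2\pi}\int_0^\infty y^{-it}W_0(y)e^{ixy}\,dy,
\]
and
\[
\Psi(\ba(s)\bn(x)\bmm(u))=s^{it}b(x)\eta(u),
\]
with $\Psi=0$ on the rest of $G$. If $\Gamma_A\ne\{1\}$ and $s^{it}$ is trivial on $\Gamma_A$, we form the Poincar\'e series
\[
\mathcal P_\Gamma(h)=\sum_{\gamma\in\Gamma_A\backslash\Gamma}\Psi(\gamma h).
\]

\begin{proposition}\label{prop:norm}
There is an absolute $\delta_1\in(0,\frac1{10})$ such that, for every such admissible $\Gamma$,
\[
\|\mathcal P_\Gamma\|_{L^2(\Gamma\backslash G)}^2\ll\frac1{VH^2}\Big(TH+\frac{t^{1-\delta_1}}V\Big).
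\]
\end{proposition}

Let us deduce \eqref{eq:goal}. Fix one of the spaces $X$ in Lemma \ref{lem:Wald}. Regard $\mathcal P_{\Gamma_i}$ as a function on $X$ supported on $o_iG$, and put $\mathcal P=\sum_{\zeta_i\ne0}\overline{\zeta_i}\,\mathcal P_{\Gamma_i}$. For smooth $W$, Fourier inversion gives
\[
\int_\R\mathscr L(\pi_\infty(\bn(x))W)\overline{b(x)}\,dx=\langle W,W_0\rangle.
\]
Hence, by unfolding,
\begin{align*}
\langle\varphi_{f,W_0},\mathcal P\rangle
&=p_f\iint\mathscr L\big(\pi_\infty(\bn(x)\bmm(u))W_0\big)\overline{b(x)\eta(u)}\,dx\,du\\
&=p_f\int\langle\pi_\infty(\bmm(u))W_0,W_0\rangle\overline{\eta(u)}\,du.
\end{align*}
By \eqref{eq:eigen}, the last integral has real part $\gg\|W_0\|^2/H$. The vectors $\varphi_{f,W_0}/\|W_0\|$ are orthonormal, so Bessel's inequality yields
\[
\sum_f|p_f|^2\ll VH^2\|\mathcal P\|^2,
\]
where $f$ runs over the forms in \eqref{eq:goal} which are attached to $X$. Now \eqref{eq:goal} follows from Lemma \ref{lem:Wald} and Proposition \ref{prop:norm}.

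\section{The norm of the Poincar\'e series}

We derive Proposition \ref{prop:norm} from the following estimate, which is proved in \S\ref{sec:exp}.

\begin{proposition}\label{prop:exp}
There is an absolute $\delta_0>0$ with the following property. Let $\Gamma$ be admissible and $Z\ge t^{1/5}$. Let $U$ be supported in a fixed compact subset of $(0,\infty)^3$, with supremum and Lipschitz constant $O(1)$. Let $\Phi$ be a smooth real function on $(0,\infty)^3$ with $\partial^{\mathbf i}\Phi\ll_{\mathbf i}t^{4/5}$ for all $\mathbf i$. Then
\[
\mathfrak S:=\sum_{\substack{\gamma\in\Gamma\\ \gamma_{21}\neq0}}U(\theta_Z(\gamma))\Big(\frac{\alpha(\gamma)}{\beta(\gamma)}\Big)^{it}e^{i\Phi(\theta_Z(\gamma))}\ll Z^2t^{-\delta_0}.
\]
\end{proposition}

Put
\[
R=\frac tT,\qquad\Delta=\frac{t^\eps R}{V},\qquad Z_0=\frac RH=\frac t{V^2}.
\]
By \eqref{eq:range}, we have $\Delta=o(R)$ and $R\ge Z_0\gg t^{1/4}$.

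\subsection{Truncating $b$}
Substitute $y=T(1+z/V)$ in the definition of $b$. The phase, as a function of $z$, has first derivative $(x-R)T/V+O(Z_0)$ and higher derivatives $O(Z_0)$. If $|x-R|\ge\Delta$, then $|x-R|T/V\ge t^\eps Z_0$. Repeated integration by parts then gives $b(x)\ll_C t^{-C}(1+|x|)^{-C}$ for every $C$.

The part of $\Psi$ with $x\in[l,l+1]$ is supported, modulo $\Gamma_A$, on matrices of norm $O(1+|l|)$. It therefore gives $O((1+|l|)^4)$ nonzero terms of $\mathcal P_\Gamma$ at any point. So the series converges absolutely, and we may cut off $b$ to $|x-R|\le\Delta$ with a uniformly negligible error. After this is done, Plancherel and Cauchy--Schwarz give
\begin{equation}\label{eq:b}
\|b\|_2^2\ll\frac TV,\qquad\|b\|_1^2\ll\frac{\Delta T}{V}=\frac{t^{1+\eps}}{V^2}.
\end{equation}

\subsection{The double cosets}
Two hyperbolic elements of a discrete group cannot share exactly one fixed point. Since $\Gamma_A\neq\{1\}$, an element of $\Gamma$ with a zero entry must therefore be diagonal or antidiagonal. These elements form at most two cosets of $\Gamma_A$. By Cauchy--Schwarz, they contribute $O(\|b\|_2^2/H)$ to
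$\|\mathcal P_\Gamma\|^2=\int_{\Gamma_A\backslash G}\mathcal P_\Gamma\overline\Psi$. Unfolding the other terms, we get
\begin{equation}\label{eq:unfold}
\|\mathcal P_\Gamma\|^2=O\Big(\frac T{VH}\Big)+\sideset{}{^*}\sum_{\gamma\in\Gamma_A\backslash\Gamma/\Gamma_A}\mathcal I(\gamma),\qquad
\mathcal I(\gamma)=\int_G\Psi(\gamma h)\overline{\Psi(h)}\,dh,
\end{equation}
where the star means that all entries are nonzero.

The quantity
\[
\nu(\gamma)=-\gamma_{12}\gamma_{21}=1+c(\gamma)^2\alpha(\gamma)\beta(\gamma)
\]
depends only on the double coset. Each double coset in \eqref{eq:unfold} has a representative with $|\gamma_{11}|\asymp|\gamma_{22}|$ and $|\gamma_{12}|\asymp|\gamma_{21}|$, and hence with $\|\gamma\|^2\ll1+|\nu|$. For $Z\ge1$, there are thus $O(Z^2)$ double cosets with $|\nu|\le Z^2$. In particular, $|\nu|\gg1$ for all of them.

\subsection{Treating $\mathcal I(\gamma)$}
Write $h=\ba(s)\bn(x)\bmm(u)$. If $\Psi(\gamma h)\ne0$, then $\gamma\ba(s)\bn(x)=\ba(s')\bn(x')\bmm(v)$ for some $s',x',v$. Equivalently, $\gamma=\pm\ba(s')Q\ba(s)^{-1}$, where
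\[
Q=\bn(x')\bmm(v)\bn(-x)=\begin{pmatrix}\cosh v+x'\sinh v&(1-xx')\sinh v+(x'-x)\cosh v\\ \sinh v&\cosh v-x\sinh v\end{pmatrix}.
\]
For given $x,x',v$, such $s$ and $s'$ exist exactly when the entries of $Q$ have the signs of those of $\pm\gamma$ and
\begin{equation}\label{eq:N}
\nu(\gamma)=\mathcal N:=(xx'-1)\sinh^2v+(x-x')\sinh v\cosh v.
\end{equation}
They are then unique, and are determined by
\[
\frac{s'}s=\Big|\frac{\gamma_{11}Q_{22}}{\gamma_{22}Q_{11}}\Big|,\qquad\frac{\gamma_{22}}{\gamma_{21}}=s(\coth v-x).
\]

Let $\varrho=((xx'-1)^2-(x-x')^2)^{1/2}$, and define $v_0$ by $\tanh2v_0=(x-x')/(xx'-1)$. Then
\[
\mathcal N=\varrho\sinh^2(v+v_0)-\vartheta,\qquad\vartheta=\tfrac12(xx'-1-\varrho).
\]
For $x,x'$ in the support of $b$, we have $\varrho\asymp R^2$, $v_0=o(1/R)$ and $\vartheta=o(1)$. As $|\nu|\gg1$, the equation \eqref{eq:N} forces $\nu>0$. Its two solutions satisfy
\begin{equation}\label{eq:v}
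v=-v_0\pm\operatorname{arcsinh}\sqrt{\frac{\nu+\vartheta}{\varrho}},\qquad
|\partial_v\mathcal N|=2\sqrt{(\nu+\vartheta)(\nu+\vartheta+\varrho)}.
\end{equation}

Keeping $\gamma$ and $x$ fixed, we change variables from $s$ to $x'$. Since
$\partial_{x'}\mathcal N=-\sinh v\,(\cosh v-x\sinh v)$, we have along the curve \eqref{eq:N}
\[
\frac{ds}{s}=\frac{dv}{\sinh v\,(\cosh v-x\sinh v)}=-\frac{dv}{\partial_{x'}\mathcal N}=\frac{dx'}{\partial_v\mathcal N}.
\]
Also $\int\eta(u+v)\overline{\eta(u)}\,du=H^{-1}\eta_1(Hv)e^{2iTv}$ for a fixed smooth $\eta_1$ supported in $[-1,1]$. Therefore
\begin{equation}\label{eq:I}
\mathcal I(\gamma)=\frac1H\iint b(x')\overline{b(x)}\sum_v\frac{\eta_1(Hv)}{|\partial_v\mathcal N|}\,e^{2iTv}\Big|\frac{\gamma_{11}Q_{22}}{\gamma_{22}Q_{11}}\Big|^{it}dx\,dx',
\end{equation}
where $v$ runs over the values \eqref{eq:v} which satisfy the sign condition.

Suppose that $\nu>1$. Then $Q_{12}Q_{21}<0$ and $Q_{11}Q_{22}<0$, and the same holds for $\gamma$. If $v>0$, then $Q_{11},Q_{21}>0$. If $v<0$, then $Q_{22}>0$, so $Q_{11},Q_{21}<0$. For either root, the sign condition is thus $\alpha(\gamma)>0$, and this implies $\beta(\gamma)>0$.

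\subsection{The off-diagonal contribution}
We split the sum in \eqref{eq:unfold} smoothly into dyadic ranges $\nu\asymp Z^2$. By \eqref{eq:v} and the support of $\eta_1$, only $1\ll Z\ll Z_0$ occur, and $|\partial_v\mathcal N|\asymp RZ$. By \eqref{eq:I}, each range contributes at most
\begin{equation}\label{eq:trivial}
\ll\frac{\|b\|_1^2}{HRZ}\,Z^2=\frac{\|b\|_1^2}{H^2}\cdot\frac Z{Z_0}.
\end{equation}
We use this when $Z\le Z_0t^{-1/40}$.

In the remaining ranges, $Z\ge t^{1/5}$. Fix $x$, $x'$ and the sign in \eqref{eq:v}, so that $v$ is a function of $\nu$. Then
\[
e^{2iTv}\Big|\frac{Q_{22}}{Q_{11}}\Big|^{it}=\Big(\frac x{x'}\Big)^{it}e^{i\phi(\nu)},\qquad
\phi(\nu)=2Tv+t\log\frac{1-x^{-1}\coth v}{1+(x')^{-1}\coth v}.
\]
By \eqref{eq:v}, we have $|v|\asymp Z/R$ and $\nu^jv^{(j)}(\nu)\ll_jZ/R$. Hence, for all $j\ge0$,
\[
\nu^j\phi^{(j)}(\nu)\ll_j\frac{TZ}R+\frac tZ\ll\frac TH+t^{4/5}\ll t^{4/5}.
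\]
Likewise, $RZ\,\eta_1(Hv)/|\partial_v\mathcal N|$ is a function of $\nu/Z^2$ with bounded derivatives.

Left multiplication by $\ba(s)$ multiplies $\alpha$ by $s$ and fixes $\beta$. Right multiplication divides $\beta$ by $s$ and fixes $\alpha$. Choose $\omega\in C_c^\infty(0,\infty)$ with $\sum_{\ba(s)\in\Gamma_A}\omega(sy)=1$ for all $y>0$. Inserting $\omega(\alpha)\omega(\beta)$ turns the sum over double cosets into a sum over $\Gamma$, in which $\alpha\asymp\beta\asymp1$ and $c\asymp Z$.

Since $|\gamma_{11}/\gamma_{22}|=\alpha/\beta$, this is a sum of the type in Proposition \ref{prop:exp}. Here $\Phi(\theta)$ is $\phi(1+Z^2\theta_1\theta_2\theta_3^2)$ times a smooth cutoff. So we may multiply the bound \eqref{eq:trivial} by $t^{-\delta_0}$. With \eqref{eq:b} and \eqref{eq:unfold}, we conclude that
\[
\|\mathcal P_\Gamma\|^2\ll\frac T{VH}+\frac{t^{1+\eps}}{V^2H^2}\big(t^{-1/40}+t^{-\delta_0}\big).
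\]
This proves Proposition \ref{prop:norm}, with $\delta_1=\frac12\min(\frac1{40},\delta_0)$.

\section{The exponential sum}\label{sec:exp}

We now prove Proposition \ref{prop:exp}. We choose absolute constants in the following order:
\[
\tau=1001,\qquad m=2000(\tau^3+1),\qquad k=m^2+m,\qquad n=4m+2,
\]
and we take $k'=k'(n)$ from Lemma \ref{lem:mean}. Put
\[
K=t^{1/500},\qquad\ell=t^{-1/n},\qquad N=\lfloor K^{1/(2n)}\rfloor^{2n},\qquad Z_1=ZK^{-1/2}.
\]
For large $t$, these choices give
\begin{equation}\label{eq:param}
K^{3}\le Z^{1/27},\quad \frac\ell N\ge K^{-2},\quad t\le N^{\tau/2},\quad t\ell^{2m+1}\ge K^2,\quad K^{m/4}=t^{\tau^3+1}.
\end{equation}

\subsection{A bilinear decomposition}
Let $\Lambda(z)=\max(0,1-|z|)$. Inserting $1=\sum_{j\in\mathbb Z}\Lambda(K\alpha(\gamma)-j)$, we write $\mathfrak S=\sum_j\mathfrak S_j$. Only positive $j\asymp K$ occur.

Put $h_j=\bn(j/K)\ba(1/K)$, so that $h_j\cdot z=(j+z)/K$ and $\|h_j\|\ll K^{1/2}$. Let $\mathcal U$ consist of the matrices whose entries are within $1/100$ of those of the identity. By Lemma \ref{lem:cover}, the indices $j$ fall into $O(\log t)$ classes $\mathcal J$ with the following property. For each class there is $h_*\in G$ such that
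\begin{equation}\label{eq:class}
h_je_j=\sigma_jh_*,\qquad e_j\in\mathcal U,\quad\sigma_j\in\Gamma\qquad(j\in\mathcal J).
\end{equation}
It suffices to treat one class. Put $\Gamma_*=h_*^{-1}\Gamma$. Then $\Gamma=h_je_j\Gamma_*$ for every $j\in\mathcal J$, and the set $\Gamma_*$ does not depend on $j$.

Let $(c_j,d_j)$ be the bottom row of $e_j$, and put $J_j=c_j\theta_1+d_j$. Write $\gamma=h_je_jh$ with $h\in\Gamma_*$, and let $\theta=\theta_{Z_1}(h)$. By \eqref{eq:left},
\[
\theta_Z(\gamma)=\Xi_j(\theta):=\Big(\frac{j+e_j\cdot\theta_1}{K},\ \theta_2+\frac{c_j}{Z_1^2\theta_3^2J_j},\ \theta_3J_j\Big).
\]
The terms of $\mathfrak S_j$ have $|e_j\cdot\theta_1|\le1$. For them, $\theta$ lies in a fixed box $\Omega=[-2,2]\times[C^{-1},C]^2$. All estimates below hold on a small fixed neighbourhood of $\Omega$, where $J_j\in[\frac12,2]$. We have
\begin{equation}\label{eq:Sj}
\mathfrak S_j=\sum_{h\in\Gamma_*}U_j(\theta_{Z_1}(h))\,e^{iF_j(\theta_{Z_1}(h))}.
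\end{equation}
Here $U_j(\theta)=\Lambda(e_j\cdot\theta_1)U(\Xi_j(\theta))$ is supported in $\Omega$, with supremum and Lipschitz constant $O(1)$. The phase is
\begin{equation}\label{eq:Fj}
F_j(\theta)=t\log\frac{j+e_j\cdot\theta_1}{K}-t\log\theta_2+\Phi_j(\theta),
\end{equation}
where
\[
\Phi_j(\theta)=\Phi(\Xi_j(\theta))-t\log\Big(1+\frac{c_j}{Z_1^2\theta_2\theta_3^2J_j}\Big).
\]
Every derivative of $\Phi_j$ is $O(t^{4/5}+tZ_1^{-2})=O(t^{4/5})$. Every derivative of $F_j$ is $O(t)$.

The image under $\Xi_j$ of a cube $\mathcal D$ of side $\rho\in[K^{-2},\ell]$ can be covered by $O(K^2)$ cubes of side $\rho/K$. By Lemma \ref{lem:count} and \eqref{eq:param}, it follows that
\begin{equation}\label{eq:regular}
\#\{h\in\Gamma_*:\theta_{Z_1}(h)\in\mathcal D\}\ll K^2(\rho/K)^3Z^2=\rho^3Z_1^2.
\end{equation}

\subsection{Passing to polynomial phases}
Cover $\Omega$ by $O(\ell^{-3})$ disjoint cubes $\mathcal Q=\theta^0+[0,\ell)^3$, and write $\theta=\theta^0+\ell\mathbf y$ on $\mathcal Q$. Take the counting measure of the points $\mathbf y$ which come from $\Gamma_*$, and divide it by $C_1\ell^3Z_1^2$. By \eqref{eq:regular} with $\rho=\ell/N$, the resulting measure $\mu$ is $N$-regular if $C_1$ is a large constant.

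Let $P_j\in\mathscr V_n$ be the Taylor polynomial of $F_j(\theta^0+\ell\mathbf y)-F_j(\theta^0)$. Then $\|P_j\|\ll t\ell$, and the remainder is $O(t\ell^{n+1})=O(\ell)$. Since $U_j$ varies by $O(\ell)$ on $\mathcal Q$, we obtain from \eqref{eq:Sj} that
\begin{equation}\label{eq:Sigma}
\sum_{j\in\mathcal J}|\mathfrak S_j|\ll Z^2\Big(\ell+\max_{\mathcal Q}\Sigma\Big),\qquad\text{where}\quad\Sigma=\frac1K\sum_{j\in\mathcal J}|\widehat\mu(P_j)|.
\end{equation}
From now on $\mathcal Q$ is fixed.

\subsection{Spacing of the phases}
We have $\partial_{\theta_1}(e_j\cdot\theta_1)=J_j^{-2}$ and $t^{4/5}\le t/K^2$. By \eqref{eq:Fj},
\[
\partial_{\theta_1}F_j=\frac{t}{jJ_j^2}+O\Big(\frac t{K^2}\Big),
\]
and all derivatives of the error term satisfy the same bound. Evaluate $J_j$ at $\theta^0$, and put
\[
z_j=\frac{c_j}{J_j},\qquad\omega_j=\frac{K}{jJ_j^2}.
\]
Then $|z_j|\le1$ and $\omega_j\asymp1$. For $0\le p\le2m$, the coefficient of $y_1^{p+1}$ in $P_j$ is
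\begin{equation}\label{eq:coeff}
(-1)^p\,\frac{t\ell^{p+1}}K\Big(\omega_jz_j^p+O\Big(\frac1K\Big)\Big).
\end{equation}

We check the spacing hypothesis of Lemma \ref{lem:power}. Fix $j'\in\mathcal J$, and let $|z_j-z_{j'}|\le1/K$. The lower left entry of $e_je_{j'}^{-1}$ is
\[
c_jd_{j'}-d_jc_{j'}=J_jJ_{j'}(z_j-z_{j'})\ll1/K.
\]
By \eqref{eq:class}, the element
\[
\sigma_j\sigma_{j'}^{-1}=\bn(j/K)\,\ba(1/K)\,e_je_{j'}^{-1}\,\ba(K)\,\bn(-j'/K)
\]
therefore lies in a fixed compact set. As $\Gamma$ is discrete, there are $O(1)$ possibilities for $\sigma_j$. Moreover, $\sigma_jh_*\cdot0=(j+O(1))/K$, so $\sigma_j$ determines $j$ up to $O(1)$ choices. This is the required hypothesis.

For $\mathbf j\in\mathcal J^{2k}$, put
\[
P_{\mathbf j}=P_{j_1}+\dots+P_{j_k}-P_{j_{k+1}}-\dots-P_{j_{2k}}.
\]
Then $\|P_{\mathbf j}\|\le t$ for large $t$. Fix the last $k$ indices and a unit cube $\mathcal R\subset\mathscr V_n$. By \eqref{eq:coeff} and \eqref{eq:param}, the condition $P_{\mathbf j}\in\mathcal R$ determines $\sum_{i\le k}\omega_{j_i}z_{j_i}^p$ up to $O(1/K)$ for each $p\le2m$. Lemma \ref{lem:power} now gives
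\begin{equation}\label{eq:spread}
\#\{\mathbf j\in\mathcal J^{2k}:P_{\mathbf j}\in\mathcal R\}\ll K^{2k-m/4}.
\end{equation}

\subsection{Completing the proof}
Choose $\upsilon_j$ of modulus one with $\upsilon_j\widehat\mu(P_j)=|\widehat\mu(P_j)|$. Since $\mu$ has mass at most $1$, H\"older's inequality gives
\[
\Sigma^{2k}\le K^{-2k}\int\Big|\sum_{j\in\mathcal J}\upsilon_je^{iP_j}\Big|^{2k}d\mu\le K^{-2k}\sum_{\mathbf j\in\mathcal J^{2k}}|\widehat\mu(P_{\mathbf j})|.
\]
We apply H\"older's inequality again, using $\#\mathcal J\ll K$. Then we use \eqref{eq:spread}, Lemma \ref{lem:mean} with $Y=t$, and \eqref{eq:param}. This yields
\[
\Sigma^{4kk'}\ll K^{-2k}\sum_{\mathbf j}|\widehat\mu(P_{\mathbf j})|^{2k'}
\ll K^{-m/4}\sum_{\mathcal R}\sup_{\mathcal R}|\widehat\mu|^{2k'}\ll K^{-m/4}t^{\tau^3}=t^{-1}.
\]
Inserting this in \eqref{eq:Sigma} and summing over the classes $\mathcal J$, we arrive at
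\[
\mathfrak S\ll Z^2\big(t^{-1/n}+t^{-1/(4kk')}\big)\log t.
\]
This proves Proposition \ref{prop:exp}, and hence also Proposition \ref{prop:norm} and \eqref{eq:goal}.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

Let $1\le H\le T\le t^{3/4}$, and put $F=\max\{3T,t^{2(1-\delta_1)/3}\}$. The forms in \eqref{eq:first} satisfy $|\lambda_f-T^2|\le4TH$. Their eigenvalues are therefore covered by $O(1+TH/F)$ intervals $[\lambda_0,\lambda_0+F]$ with $0\le\lambda_0\le5T^2$.

For such an interval, put $T'=\max\{\lambda_0,F\}^{1/2}$ and $H'=F/T'$. The pair $(T',H')$ satisfies \eqref{eq:range}, and $|\lambda-T'^2|\le T'H'$ on the interval. By \eqref{eq:goal},
\[
\sum_{\substack{f\in\mathcal B^*(D)\\ \lambda_0\le\lambda_f\le\lambda_0+F}}|L(\tfrac12,f\times g)|\ll t^\eps\big(F+t^{1-\delta_1}F^{-1/2}\big)\ll t^\eps F.
\]
Hence the sum in \eqref{eq:first} is $O(t^\eps(TH+F))$, and each of its terms is $O(t^\eps F)$.

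Take $\delta=\delta_1/2$. If $T\ge t^{1/4}$, then $t^\eps\le T^{4\eps}$. If $T<t^{1/4}$, then $t^\eps TH\le t^{2/3-\delta}$ for small $\eps$. After renaming $\eps$, we obtain \eqref{eq:first}, together with the bound $O(T^{1+\eps}+t^{2/3-\delta})$ for each term. Their product is \eqref{eq:second}. Corollary \ref{cor:main} is the case $H=1$, $T=\max\{1,|t_f|\}$ of \eqref{eq:first}. \qed

\end{document}
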